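\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\title[CB processes with competition conditioned on a large progeny]{Conditioning continuous-state branching processes with general competition on a large total progeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foucart, Rivero and Winter conditioned the logistic continuous-state branching process to survive by asking its total progeny to exceed a large exponential variable. We show that this conditioning exists for a general density-dependent drift, without any sign, growth or moment condition, as soon as the population dies out with a finite progeny. If the mean progeny is finite, the conditioned process is killed almost surely. If it is infinite, the process is never killed, and the exponential variable can always be replaced by a deterministic threshold. For logistic competition we give a necessary and sufficient condition for the deterministic conditioning to converge, and we compute its limit. This limit is the process of Foucart, Rivero and Winter exactly when the large jumps have no power moment. An example shows that the limit may fail to exist. The main tool is a concavity property of the Laplace transforms of the progeny, which comes from a monotone coupling.
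\end{abstract}

\maketitle

\section{Introduction}

A classical way to make a branching population survive is to condition on the total number of individuals being large. When individuals interact, the branching property is lost, and it is not clear that such a conditioning has a limit. We address this question for continuous-state branching (CB) processes with competition. Their law is specified by a branching mechanism
\[
\Psi(x)=\frac{\sigma^2}{2}x^2-\gamma x+\int_0^\infty\big(e^{-xy}-1+xy\one_{\{y\le1\}}\big)\pi(\ddr y),\qquad \int_0^\infty (1\wedge y^2)\,\pi(\ddr y)<\infty,
\]
and a competition function $g$. The process $Z$ is absorbed at $0$ and has generator
\[
\mathcal Lf(z)=z\,\mathrm L^\Psi f(z)-g(z)f'(z),\qquad z>0,
\]
where $\mathrm L^\Psi$ generates the spectrally positive L\'evy process $Y$ with $\EE[e^{-xY_t}]=e^{t\Psi(x)}$. The logistic case $g(z)=\frac c2z^2$ is due to Lambert \cite{Lambert} and was studied further by Foucart \cite{Foucart}. For other drifts, see Berestycki et al.\ \cite{BFF}, Li et al.\ \cite{LWZ} and Foucart and Rebotier \cite{FR}. The progeny up to time $t$ and the total progeny are
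\[
J_t:=\int_0^tZ_s\,\ddr s\qquad\text{and}\qquad J:=J_\infty .
\]

\subsubsection*{Without competition}
When $g=0$, the variable $J$ is a first passage time of $Y$. The problem is then close to that of conditioning a random walk or a L\'evy process to stay positive, see Bertoin and Doney \cite{BD} and Chaumont and Doney \cite{CD}. Critical CB processes and L\'evy trees with a large total mass are treated by He and Li \cite{HL}, He \cite{He} and Abraham and Delmas \cite{AD}.

\subsubsection*{With logistic competition}
Our starting point is the main theorem of Foucart, Rivero and Winter \cite[Theorem 3]{FRW}. For a logistic process which dies out almost surely, they condition on $\{J>\ee/\theta\}$, where $\ee$ is an independent standard exponential variable, and let $\theta\to0$. The limit is a Doob transform by an explicit function, and its lifetime is finite. It explodes continuously when $\int^\infty\log y\,\pi(\ddr y)=\infty$, and is killed with positive probability otherwise. Their proof relies on a closed formula for the Laplace transform of $J$ and on dualities with diffusions. Both are particular to the quadratic drift.

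The event $\{J>a\}$, with $a$ deterministic, is not considered in \cite{FRW}. It requires information on the tail of a first passage time of an Ornstein--Uhlenbeck type process. The closest results we know are in discrete time, for autoregressive sequences. Hinrichs et al.\ \cite{HKW} obtain exponential asymptotics under moment assumptions. Denisov et al.\ \cite{DHKW} treat the null recurrent case when the innovations have a tail equivalent to $d/\log x$, and the positive recurrent case under a strong subexponentiality assumption on their logarithm.

We go beyond \cite{FRW} in three ways. The quadratic drift is replaced by a general one. Killing is shown to be almost sure. Finally, the exponential variable is removed: for every $\Psi$ and $g$ when $\EE_z(J)=\infty$, and under a necessary and sufficient condition in the remaining logistic cases.

\subsubsection*{The role of monotonicity}
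In the time scale of their progeny, populations with different initial sizes can be driven by the same L\'evy process, and they stay ordered. We deduce that $z\mapsto\PP_z(J>\ee/\theta')$ is a concave function of $z\mapsto\PP_z(J>\ee/\theta)$ whenever $\theta<\theta'$. The ratios which define the conditioning are therefore monotone in $\theta$, and no formula is needed for their convergence. This convergence can be viewed as a Doeblin ratio limit theorem for the Siegmund dual \cite{Siegmund} of the time-changed process, but we shall not need that dual. The same coupling gives a uniqueness property of the limit, from which the deterministic conditioning follows.

\section{Main results}

We exclude deterministic dynamics, that is, we suppose $\sigma>0$ or $\pi\ne0$. The function $g:(0,\infty)\to\mathbb R$ is continuous and locally one-sided Lipschitz: for each compact $K\subset(0,\infty)$ there is $C_K$ such that
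\begin{equation}\label{eq:g}
g(y)-g(x)\ge-C_K(y-x)\qquad\text{for all }x\le y\text{ in }K .
\end{equation}
All continuous nondecreasing functions and all locally Lipschitz functions qualify. Let $R^z$ solve
\begin{equation}\label{eq:R}
R^z_t=z+Y_t-\int_0^t\frac{g(R^z_s)}{R^z_s}\,\ddr s,\qquad t<T^z,
\end{equation}
where $T^z$ is the limit of the exit times from $[1/n,n]$. Our only further hypothesis, in force throughout, is the following.

\begin{assumption}[$\HH$]
For every $z>0$, almost surely, $T^z<\infty$ and $R^z_t\to0$ as $t\uparrow T^z$.
\end{assumption}

We set $R^z_t=0$ for $t\in[T^z,\infty]$. The process $Z$ started from $z$ is the Lamperti time change $Z_t=R^z_{J_t}$, and $J=T^z$. Thus $\HH$ says that the population dies out with a finite progeny. In the logistic case it is the hypothesis of \cite{FRW}, and then $\EE_z(J)<\infty$ if and only if $\int^\infty\log y\,\pi(\ddr y)<\infty$, see \cite[Proposition~1]{FRW}.

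Denote by $(\mathcal F_t)$ the filtration of $Z$, and put $\zeta_n^+:=\inf\{t:Z_t>n\}$ and $\zeta_x^-:=\inf\{t:Z_t\le x\}$. Doob transforms have $\infty$ as cemetery state, and $\zeta$ is their lifetime.

\begin{theorem}[Exponential threshold]\label{thm:exp}
For every $z\ge0$, the limit
\[
h(z):=\lim_{\theta\to0}\frac{\PP_z(J>\ee/\theta)}{\PP_1(J>\ee/\theta)}
\]
exists and is finite. The function $h$ is continuous, increasing and excessive for $Z$, and $h(0)=0$. For $z>0$, define $\PP^\uparrow_z$ by $\one_{\{t<\zeta\}}\ddr\PP_z^\uparrow=\frac{h(Z_t)}{h(z)}\ddr\PP_z$ on $\mathcal F_t$.
\begin{enumerate}[label=\roman*)]
\item For every stopping time $S$, uniformly in $\Lambda\in\mathcal F_S$,
\[
\lim_{\theta\to0}\PP_z(\Lambda,\,J_S<\ee/\theta\mid J>\ee/\theta)=\PP^\uparrow_z(\Lambda,\,S<\zeta).
\]
\item If $\EE_1(J)<\infty$, then $h(z)=\EE_z(J)/\EE_1(J)$ and the process is killed almost surely: $\PP_z^\uparrow(\zeta<\infty,\,Z_{\zeta-}<\infty)=1$. More precisely,
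\[
\PP_z^\uparrow(\zeta\in\ddr t,\,Z_{\zeta-}\in\ddr y)=\frac{y}{\EE_z(J)}\,\PP_z(Z_t\in\ddr y)\,\ddr t .
\]
\item If $\EE_1(J)=\infty$, then $\PP_z^\uparrow$-almost surely $\int_0^\zeta Z_s\,\ddr s=\infty$ and $Z_t\to\infty$ as $t\uparrow\zeta$.
\item If $Z$ comes down from infinity, in the sense that $\sup_{x>r}\EE_x(\zeta_r^-)<\infty$ for some $r>0$, then $\zeta<\infty$, $\PP^\uparrow_z$-almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
In the logistic case, $h$ is a multiple of the function in \cite[Theorem 2]{FRW}, so that $\PP_z^\uparrow$ is the law studied there. For a general $g$ the lifetime may be infinite, as critical CB processes show.
\end{remark}

\begin{remark}
In \cite[Theorem 3]{FRW}, the event $\{t\le\ee/\theta\}$ is printed where i) has $\{J_t<\ee/\theta\}$. The latter event is needed, and it does appear in the computation made there. Indeed, if $\EE_z(J)=\infty$, then $\PP_z(t\le \ee/\theta\mid J>\ee/\theta)\to1$, whereas $\PP_z^\uparrow(t<\zeta)$ can be smaller than $1$.
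\end{remark}

We turn to deterministic thresholds. When the mean progeny is infinite, no regularity of the tail of $\pi$ or of $g$ at infinity is required.

\begin{theorem}[Deterministic threshold, infinite mean]\label{thm:det}
Assume $\EE_1(J)=\infty$. For all $z>0$ and $s\in\mathbb R$,
\begin{equation}\label{eq:srlt}
\lim_{a\to\infty}\frac{\PP_z(J>a+s)}{\PP_1(J>a)}=h(z).
\end{equation}
For every stopping time $S$ with $\EE_z(J_S)<\infty$, in particular for $S=\zeta_n^+$, one has $\PP_z^\uparrow(S<\zeta)=1$ and
\[
\lim_{a\to\infty}\ \sup_{\Lambda\in\mathcal F_S}\big|\PP_z(\Lambda\mid J>a)-\PP_z^\uparrow(\Lambda)\big|=0 .
\]
\end{theorem}

The last theorem shows that the assumption $\EE_1(J)=\infty$ cannot be dropped, and describes what happens without it in the logistic case. We say that $\PP_z(\,\cdot\mid J>a)$ \emph{converges locally} if $\PP_z(\Lambda,S<\zeta_n^+\mid J>a)$ has a limit as $a\to\infty$, for all $n$, all bounded stopping times $S$ and all $\Lambda\in\mathcal F_S$. It converges locally to $\mathbb Q$ if this limit is $\mathbb Q(\Lambda,S<\zeta_n^+\wedge\zeta)$.

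Let $g(z)=\frac c2z^2$ with $c>0$. Write $\bar\pi(y):=\pi((y,\infty))$ and
\[
\lambda:=\sup\{\theta\ge0:\EE_1(e^{\theta J})<\infty\},\qquad h_*(z):=\int_0^z\EE_y\big(e^{(\lambda-c/2)J}\big)\,\ddr y .
\]
We shall see that both are finite, and that $e^{\lambda J_t}h_*(Z_t)$ is a supermartingale. Define $\PP_z^*$ by
\[
\one_{\{t<\zeta\}}\ddr\PP^*_z=e^{\lambda J_t}\frac{h_*(Z_t)}{h_*(z)}\,\ddr\PP_z\quad\text{on }\mathcal F_t ,
\]
and let $I:=\{p\in\mathbb R:\int_1^\infty y^p\,\pi(\ddr y)<\infty\}$.

\begin{theorem}[Deterministic threshold, logistic case]\label{thm:log}
Let $g(z)=\frac c2z^2$.
\begin{enumerate}[label=\roman*)]
\item The laws $\PP_z(\,\cdot\mid J>a)$ converge locally for every $z>0$ if and only if
\begin{equation}\label{eq:L}
\lim_{a\to\infty}\frac{\PP_z(J>a+s)}{\PP_z(J>a)}=e^{-\lambda s}\qquad\text{for all }z>0,\ s\in\mathbb R .
\end{equation}
The limit is then $\PP_z^*$.
\item One has $\PP_z^*=\PP_z^\uparrow$ if and only if $\lambda=0$, if and only if $I$ contains no positive number.
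\item Condition \eqref{eq:L} holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\int^\infty\log y\,\pi(\ddr y)=\infty$;
\item $\bar\pi$ is positive and slowly varying at $\infty$;
\item $I$ is open.
\end{enumerate}
In cases (a) and (b) the limit is $\PP_z^\uparrow$. In case (c), $\lambda>0$, the lifetime is infinite $\PP_z^*$-almost surely, and $\PP_z(J>a)\sim C h_*(z)e^{-\lambda a}$ for a constant $C\in(0,\infty)$.
\item There is a mechanism satisfying $\HH$, with $\int^\infty\log y\,\pi(\ddr y)<\infty$, for which $\PP_z(\,\cdot\mid J>a)$ converges locally for no $z>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (c) contains the Feller, stable and Neveu mechanisms. For these models the two conditionings give different processes: one is killed almost surely, and the other lives forever.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not translate \eqref{eq:L} into an equivalent condition on $\pi$, and we do not treat deterministic thresholds when $\EE_1(J)<\infty$ and $g$ is not quadratic.
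\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{sec:prel} sets up the coupling and proves the concavity property. Theorems \ref{thm:exp}, \ref{thm:det} and \ref{thm:log} are proved in Sections \ref{sec:exp}, \ref{sec:det} and \ref{sec:log}, in this order.

\section{Preliminaries}\label{sec:prel}

\subsection{Time change and Doob transforms}
The function $g(z)/z$ also satisfies \eqref{eq:g}. By Peano's theorem and Gronwall's lemma, \eqref{eq:R} has a unique solution for each path of $Y$. The difference of two solutions is continuous, and they coincide after meeting. Hence
\[
R^x\le R^y\quad\text{and}\quad T^x\le T^y\qquad\text{for }0\le x\le y,
\]
where $R^0\equiv0$ and $T^0=0$. Each $R^z$ is strong Markov in the filtration $(\mathcal G_t)$ of $Y$, and has no negative jumps. We write $R$ and $T$ under $\PP_z$ when a single starting point is involved, and $\tau_n^+$, $\tau_x^-$ for the passage times of $R$. Under $\HH$, the process $R$ visits every level below its starting point.

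The map $t\mapsto J_t$ is the inverse of $u\mapsto\int_0^u\ddr s/R_s$, stopped at $T$. Set $Z_\infty=0$ under $\PP_z$. If $S$ is a stopping time of $Z$, then $\tau=J_S$ is a $(\mathcal G_t)$-stopping time, $\mathcal F_S\subset\mathcal G_\tau$ and $Z_S=R_\tau$.

We use the following standard construction, see \cite[Chapter 11]{CW} and \cite[Section 62]{Sharpe}. Let $u$ be continuous, positive on $(0,\infty)$ and zero at $0$. Let $\rho\ge0$ and suppose that $M_t=e^{\rho J_t}u(Z_t)/u(z)$ is a $\PP_z$-supermartingale for all $z>0$. Then there is a strong Markov family $(\mathbb Q_z)$, with lifetime $\zeta$, such that
\begin{equation}\label{eq:doob}
\mathbb Q_z(\Lambda,S<\zeta)=\EE_z(M_S;\,\Lambda,\,S<\infty)
\end{equation}
for all stopping times $S$ and all $\Lambda\in\mathcal F_S$.

\subsection{The tail of the progeny and its Laplace transform}
Set $q_a(z):=\PP_z(J>a)$ for $a\in\mathbb R$ and $z\ge0$. This function is nonincreasing in $a$, nondecreasing in $z$, and equal to $1$ for $a<0$. For $\theta>0$, let
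\[
h_\theta(z):=\int_0^\infty e^{-\theta a}q_a(z)\,\ddr a=\frac1\theta\PP_z(J>\ee/\theta),\qquad \bar h_\theta:=\frac{h_\theta}{h_\theta(1)} .
\]
For a $(\mathcal G_t)$-stopping time $\tau$, the Markov property gives
\begin{align}
\PP_z(J>a\mid\mathcal G_\tau)&=q_{a-\tau\wedge T}(R_\tau)\ \ge\ q_a(R_\tau),\label{eq:mq}\\
h_\theta(z)&=\EE_z\Big(\int_0^{\tau\wedge T}e^{-\theta s}\ddr s\Big)+\EE_z\big(e^{-\theta\tau}h_\theta(R_\tau);\,\tau<T\big).\label{eq:mh}
\end{align}
The time $T$ is predictable, so it is almost surely not a jump time of $Y$. If $\varsigma_\eta$ is the time of the first jump of $Y$ larger than $\eta>0$, the compensation formula therefore yields
\begin{equation}\label{eq:jump}
\PP_z(\varsigma_\eta<T,\ \Delta Y_{\varsigma_\eta}\in\ddr y)=\EE_z(\varsigma_\eta\wedge T)\,\pi(\ddr y),\qquad y>\eta .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $0<z<n$.
\begin{enumerate}[label=\roman*)]
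\item $0<\PP_z(\tau_n^+<T)<1$ and $\EE_z(\tau_n^+\wedge T)<\infty$. For every $s$, the process $R$ visits $z$ after time $s$ with positive $\PP_z$-probability.
\item For $x,y>0$ and $s\ge0$, the ratio $q_{a-s}(y)/q_a(x)$ is bounded in $a$.
\item For $\theta>0$, the function $h_\theta$ is bounded, continuous and strictly increasing on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $m$ bound $|g(x)|/x$ on $[z/2,n]$. Until $R$ leaves this interval, $R_t\ge z+Y_t-mt$. The right-hand side is a nondeterministic spectrally positive L\'evy process, so it leaves the interval upwards with positive probability. Hence $\PP_z(\tau_n^+<T)>0$. After $\tau_n^+$ the process returns to $z$. Repeating this cycle gives visits to $z$ at arbitrarily late times with positive probability. If the cycle had probability one, it would be repeated forever, contradicting $\HH$. Finally, choose $t$ with $q_t(n)\le1/2$. The Markov property gives $\PP_z(\tau_n^+\wedge T>kt)\le2^{-k}$.

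ii) Let $\tau$ be the first time after $s$ at which $R$ exceeds $y$. By \eqref{eq:mq}, $q_a(x)\ge\PP_x(\tau<T)\,q_{a-s}(y)$, and $\PP_x(\tau<T)>0$ by i).

iii) For $0\le x<n$, one has $\EE_n(e^{-\theta T})=\EE_n(e^{-\theta\tau_x^-})\,\EE_x(e^{-\theta T})$. This gives strict monotonicity. It remains to see that $x\mapsto\tau_x^-$ is $\PP_n$-almost surely continuous at a given $x_0<n$. As $x\downarrow x_0$, the times $\tau_x^-$ increase strictly to a predictable time, at which $R$ has left limit $x_0$ and $Y$ does not jump. This time is $\tau^-_{x_0}$. If $x_0>0$, then $R$ equals $x_0$ at its entrance time into $[0,x_0)$, which is finite. By the strong Markov property at that time, the process started from $x_0$ enters $[0,x_0)$ immediately. Hence $\tau_x^-\downarrow\tau_{x_0}^-$ as $x\uparrow x_0$.
\end{proof}

By ii), the finiteness of $\EE_z(J)$, or of $\EE_z(e^{\theta J})$, does not depend on $z>0$. Also, $q_a(z)$ decays at most exponentially in $a$.

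\subsection{Concavity}
Let $0\le r\le x\le y$, and let $\tau$ be the hitting time of $r$ by $R^x$. One has
\[
h_\theta(y)-h_\theta(x)=\EE\int_{T^x}^{T^y}e^{-\theta s}\ddr s\qquad\text{and}\qquad\tau\le T^x .
\]
The Markov property at $\tau$ gives
\begin{equation}\label{eq:flow}
h_\theta(y)-h_\theta(x)=\EE\Big[e^{-\theta\tau}\big(h_\theta(R^y_\tau)-h_\theta(r)\big)\Big],\qquad\text{with }R^y_\tau\ge r .
\end{equation}

\begin{lemma}\label{lem:concave}
If $0<\theta<\theta'$, then $h_{\theta'}=G\circ h_\theta$ for a concave function $G$ with $G(0)=0$. Consequently, as $\theta$ decreases, $\bar h_\theta(z)$ is nondecreasing if $z\ge1$ and nonincreasing if $z\le1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, $G:=h_{\theta'}\circ h_\theta^{-1}$ extends continuously to the compact interval $[0,h_\theta(\infty)]$. Let
\[
M(x):=\sup_{y>x}\frac{h_{\theta'}(y)-h_{\theta'}(x)}{h_\theta(y)-h_\theta(x)}\in[0,1]
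\]
be the supremum of the slopes of the chords of $G$ with left endpoint $h_\theta(x)$. For $r\le x<y$, two applications of \eqref{eq:flow} give
\[
h_{\theta'}(y)-h_{\theta'}(x)\le M(r)\,\EE\Big[e^{-\theta\tau}\big(h_\theta(R^y_\tau)-h_\theta(r)\big)\Big]=M(r)\big(h_\theta(y)-h_\theta(x)\big).
\]
So $M$ is nonincreasing.

Suppose that $G$ differs from its least concave majorant $\widehat G$. Then there is an interval $[u,v]$ on which $\widehat G$ is affine, with slope $m$ say, such that $G=\widehat G$ at $u$ and $v$, and $G<\widehat G$ on $(u,v)$. Every chord of $G$ with left endpoint $u$ has slope at most $m$. But the chord from a point of $(u,v)$ to $v$ has slope larger than $m$. This contradicts the monotonicity of $M$.

Thus $G$ is concave, and $h_{\theta'}/h_\theta$ is nonincreasing on $(0,\infty)$. Comparing its values at $z$ and at $1$ gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

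For $0\le x\le y$, let $D_{x,y}:=R^y_{T^x}$ be the size of the larger population when the smaller one dies out.

\begin{lemma}\label{lem:h}
The limit $h=\lim_{\theta\to0}\bar h_\theta$ exists. It is finite, continuous and increasing, $h(0)=0$, and $\bar h_\theta\le1+h$. Moreover,
\begin{equation}\label{eq:hD}
h(y)-h(x)=\EE\big(h(D_{x,y})\big),\qquad0\le x\le y,
\end{equation}
and, for every $(\mathcal G_t)$-stopping time $\tau$,
\begin{equation}\label{eq:hsuper}
\EE_z\big(h(R_\tau)\big)\le h(z),\qquad\text{with equality if }\EE_1(J)=\infty\text{ and }\EE_z(\tau\wedge T)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:concave} gives the existence of the limit and the bound $\bar h_\theta\le 1\vee h$. By Lemma \ref{lem:basic}-ii), $0<h<\infty$ on $(0,\infty)$. For $\theta<1$, $\bar h_\theta$ is a convex increasing function of $h_1$ which vanishes at $0$. The same then holds for $h$, which is thus continuous and increasing.

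Divide \eqref{eq:mh}, and \eqref{eq:flow} with $r=0$, by $h_\theta(1)$. Fatou's lemma gives $\EE_z(h(R_\tau))\le h(z)$ and $\EE(h(D_{x,y}))<\infty$. Since $\bar h_\theta\le1+h$, we can now pass to the limit in both identities by dominated convergence. This proves \eqref{eq:hD}. The first term on the right of \eqref{eq:mh} contributes at most $\EE_z(\tau\wedge T)/h_\theta(1)$, and $h_\theta(1)\to\EE_1(J)$. This proves the case of equality in \eqref{eq:hsuper}.
\end{proof}

In particular $h$ is excessive for $Z$, and $\PP_z^\uparrow$ is well defined. Taking $S=\zeta_x^-$ in \eqref{eq:doob}, we find
\begin{equation}\label{eq:inf}
\PP_z^\uparrow(\zeta_x^-<\zeta)=h(x)/h(z),\qquad0<x<z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
i) By the Markov property and the lack of memory of $\ee$,
\[
\PP_z(\Lambda,\,J_S<\ee/\theta\mid J>\ee/\theta)=\EE_z\Big(\one_\Lambda\, e^{-\theta J_S}\,\frac{\bar h_\theta(Z_S)}{\bar h_\theta(z)}\Big).
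\]
The variable $e^{-\theta J_S}\bar h_\theta(Z_S)$ is dominated by $1+h(Z_S)$, which is integrable. It therefore converges to $h(Z_S)$ in $L^1(\PP_z)$.

\smallskip
ii) Here $h_\theta(z)\to\EE_z(J)$, which identifies $h$. For $\Lambda\in\mathcal F_t$,
\[
\PP_z^\uparrow(\Lambda,\,t<\zeta)=\frac1{\EE_z(J)}\EE_z\Big(\one_\Lambda\int_t^\infty Z_u\,\ddr u\Big).
\]
These quantities determine $\PP^\uparrow_z$. So $\PP_z^\uparrow$ is obtained by sampling a path $\omega$ and a time $u$ from the probability measure $Z_u(\omega)\,\ddr u\,\PP_z(\ddr\omega)/\EE_z(J)$, and killing the path at time $u$. Since $Z_{u-}=Z_u$ for almost every $u$, the claim follows.

\smallskip
iii) By \eqref{eq:doob} and \eqref{eq:hsuper}, $\PP_z^\uparrow(S<\zeta)=1$ whenever $\EE_z(J_S)<\infty$. With $S=\inf\{t:J_t>s\}$ and $s$ arbitrary, we get $\int_0^\zeta Z_u\,\ddr u=\infty$. By Lemma \ref{lem:basic}-i) we may also take $S=\zeta_n^+$. The function $h$ is unbounded, because $h(R)$ is a nonzero martingale which tends to $0$. By \eqref{eq:inf}, the $\PP_z^\uparrow$-probability of visiting $(0,x]$ after $\zeta_n^+$ is at most $h(x)/h(n)$, and this vanishes as $n\to\infty$. Hence $Z_t\to\infty$ as $t\uparrow\zeta$.

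\smallskip
iv) Let $\Gamma(x,A):=\EE_x\int_0^\infty\one_A(Z_t)\,\ddr t$. As $Z$ visits all positive levels below its starting point, $\Gamma(x,\cdot)$ increases with $x$ to a measure $\Gamma(\infty,\cdot)$.

Fix $\delta>0$. We first check that $\Gamma(\infty,[\delta,\infty))<\infty$. After reaching $r$, the process makes a geometric number of cycles, each consisting of a passage above $r+1$ and a return to $r$. The mean time spent in $[\delta,\infty)$ while waiting for such a passage is at most $\EE_r(\tau_{r+1}^+\wedge T)/\delta$. Each descent to $r$, including the first one, has mean duration at most $\sup_{x>r}\EE_x(\zeta_r^-)$. This proves the claim.

For $k\in\mathbb Z$, let $A_k:=\{y\ge\delta:2^k\le h(y)<2^{k+1}\}$. By the maximal inequality for $h(Z)$, the set $A_k$ is visited with $\PP_z$-probability at most $2^{-k}h(z)$. Thus $\Gamma(z,A_k)\le2^{-k}h(z)\Gamma(\infty,A_k)$, and
\[
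\EE_z^\uparrow\int_0^\zeta\one_{\{Z_t\ge\delta\}}\ddr t\le\sum_k\frac{2^{k+1}}{h(z)}\Gamma(z,A_k)\le2\,\Gamma(\infty,[\delta,\infty))<\infty .
\]
By \eqref{eq:inf}, $\inf_{t<\zeta}Z_t>0$ almost surely under $\PP_z^\uparrow$. Therefore $\zeta<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

In this section $\EE_1(J)=\infty$. As in Bertoin and Doney's treatment of oscillating random walks \cite{BD}, we play inequalities given by Fatou's lemma against equalities satisfied by $h$. In the absence of spatial homogeneity, we rely on the following uniqueness property.

\begin{lemma}\label{lem:unique}
Assume $\pi\neq0$. Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, with $f(0)=0$. Suppose that
\begin{equation}\label{eq:AB}
f(z)\ge\EE_z\big(f(R_\tau)\big)\qquad\text{and}\qquad f(y)-f(x)\ge\EE\big(f(D_{x,y})\big)
\end{equation}
for all $z>0$, all stopping times $\tau$ with $\EE_z(\tau\wedge T)<\infty$, and all $0\le x\le y$. Then $f$ is a multiple of $h$.
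\end{lemma}

\begin{proof}
Let $m:=\inf_{z>0}f(z)/h(z)$ and $\varphi:=f-mh\ge0$. By Lemma \ref{lem:h}, $h$ satisfies both relations in \eqref{eq:AB} with equality, so $\varphi$ satisfies \eqref{eq:AB}. The second relation shows that $\varphi$ is nondecreasing. Suppose that $\varphi$ is not identically zero. The first relation with $\tau=\tau_n^+$ then shows that $\varphi>0$ on $(0,\infty)$. We shall prove that $\varphi\ge\varepsilon h$ for some $\varepsilon>0$, which contradicts the definition of $m$.

\smallskip
\emph{Step 1: a bound on $(0,1]$.} Choose $\eta>0$ with $\kappa:=\bar\pi(\eta)>0$, and write $\varsigma=\varsigma_\eta$. By \eqref{eq:mh}, \eqref{eq:jump} and the bound $h_\kappa\le1/\kappa$,
\[
h_\kappa(z)\le\EE_z(\varsigma\wedge T)+\frac1\kappa\PP_z(\varsigma<T)=\frac2\kappa\PP_z(\varsigma<T).
\]
On the other hand, $\varphi(z)\ge\EE_z(\varphi(R_\varsigma))\ge\varphi(\eta)\PP_z(\varsigma<T)$. So $\varphi\ge\varepsilon\bar h_\kappa$ for some $\varepsilon>0$. By Lemma \ref{lem:concave},
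\[
\varphi\ge\varepsilon\bar h_\theta\quad\text{on }(0,1],\qquad\text{for all }\theta\in(0,\kappa].
\]

\emph{Step 2: extension to $(0,\infty)$.} Fix $\theta\in(0,\kappa]$. Let $m_\theta:=\inf_{z>0}\varphi(z)/\bar h_\theta(z)$ and $\chi:=\varphi-m_\theta\bar h_\theta\ge0$. By \eqref{eq:AB} and \eqref{eq:flow}, for $x\le y$,
\[
\chi(y)-\chi(x)\ge\EE\big[\varphi(D_{x,y})-m_\theta e^{-\theta T^x}\bar h_\theta(D_{x,y})\big]\ge0 .
\]
Suppose that $m_\theta<\varepsilon$. On $(0,1]$, Step 1 gives $\chi\ge(\varepsilon-m_\theta)\bar h_\theta$. On $[1,\infty)$, we have $\chi\ge\chi(1)>0$ while $\bar h_\theta$ is bounded. Hence $\inf\chi/\bar h_\theta>0$, contrary to the definition of $m_\theta$. Thus $\varphi\ge\varepsilon\bar h_\theta$ everywhere, and letting $\theta\to0$ gives $\varphi\ge\varepsilon h$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For every $z>0$, $q_a(z)/q_a(1)\to h(z)$ as $a\to\infty$.
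\end{lemma}

\begin{proof}
Assume first $\pi\ne0$. The functions $q_a/q_a(1)$ are nondecreasing, and locally bounded uniformly in $a$ by Lemma \ref{lem:basic}-ii). By Helly's theorem, any sequence $a_k\to\infty$ has a subsequence along which they converge pointwise to some $f$, with $f(0)=0$ and $f(1)=1$. By \eqref{eq:mq}, $q_a(z)\ge\EE_z(q_a(R_\tau))$. By the Markov property at $T^x$,
\[
q_a(y)-q_a(x)=\PP(T^x\le a<T^y)=\EE\big(q_{a-T^x}(D_{x,y});\,T^x\le a\big)\ge\EE\big(q_a(D_{x,y});\,T^x\le a\big).
\]
Fatou's lemma shows that $f$ satisfies \eqref{eq:AB}. Hence $f=h$ by Lemma \ref{lem:unique}.

If $\pi=0$, the paths are continuous and we use the switching argument of Karlin and McGregor \cite{KM}. Let $X$ and $X'$ be independent copies of $R$, started from $x<y$. For $a,s\ge0$,
\[
q_a(x)q_{a+s}(y)-q_a(y)q_{a+s}(x)=\EE\big(A(X_a,X'_a)\big),\qquad A(u,v):=\one_{\{u>0\}}q_s(v)-\one_{\{v>0\}}q_s(u).
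\]
The function $A$ is antisymmetric. By the strong Markov property, the event that $X$ and $X'$ meet by time $a$ thus contributes zero. Off this event $X_a<X'_a$, so that $A(X_a,X_a')\ge0$. Hence $q_a(z)/q_a(1)$ is monotone in $a$, and it has a limit. Since $\int_0^\infty q_a(1)\,\ddr a=\infty$, the ratio of Laplace transforms $\bar h_\theta(z)$ has the same limit as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
For $a,s\ge0$ one has $q_{a+s}(1)=\EE_1(q_a(R_s))$. By Lemma \ref{lem:ratio}, Fatou's lemma and \eqref{eq:hsuper},
\[
\liminf_{a\to\infty}\frac{q_{a+s}(1)}{q_a(1)}\ge\EE_1\big(h(R_s)\big)=1 .
\]
This ratio is at most $1$, so it tends to $1$. Together with Lemma \ref{lem:ratio}, this gives \eqref{eq:srlt}.

By \eqref{eq:mq}, the density of $\PP_z(\,\cdot\mid J>a)$ with respect to $\PP_z$ on $\mathcal F_S$ is
\begin{equation}\label{eq:density}
q_{a-J_S}(Z_S)/q_a(z).
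\end{equation}
By \eqref{eq:srlt}, it converges almost surely to $h(Z_S)/h(z)$. This limit has mean $1$ by \eqref{eq:hsuper}, and Scheff\'e's lemma gives convergence in $L^1(\PP_z)$.
\end{proof}

\section{Logistic case: proof of Theorem \ref{thm:log}}\label{sec:log}

Put $b:=c/2$, so that $R_t=e^{-bt}\big(z+\int_0^te^{bs}\ddr Y_s\big)$ for $t<T$. Here $\HH$ implies $\Psi(\infty)=\infty$, see \cite{FRW}. Since $\Psi(x)/x$ is nondecreasing, the function
\[
w(x):=\exp\Big(-\int_1^x\frac{\Psi(u)}{bu}\,\ddr u\Big)
\]
is bounded and decays at least exponentially at $\infty$. We use the following formula from \cite[Lemma~4.4]{Foucart}, which is recalled in \cite{FRW}. Under $\HH$, for $\theta>0$,
\begin{equation}\label{eq:LT}
\EE_z(e^{-\theta J})=\frac{f_\theta(z)}{f_\theta(0)},\qquad f_\theta(z):=\int_0^\infty x^{\theta/b-1}e^{-xz}w(x)\,\ddr x .
\end{equation}

We also need to know that $R$ does not come down too fast. There is $C_0\ge2$ such that
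\begin{equation}\label{eq:descent}
\PP_y\Big(\inf_{u\le t}R_u\ge\tfrac12ye^{-bt}\Big)\ge1-\frac{C_0e^{bt}}y,\qquad y>0,\ t\ge0 .
\end{equation}
Indeed, let $Y^\circ$ be $Y$ without its jumps larger than $1$. Then $\int_0^ue^{bs}\ddr Y_s\ge\int_0^ue^{bs}\ddr Y^\circ_s$, and Doob's inequality gives $\EE\sup_{u\le t}|\int_0^ue^{bs}\ddr Y^\circ_s|=O(e^{bt})$. Markov's inequality yields \eqref{eq:descent}. Combining it with \eqref{eq:jump}, we obtain
\begin{equation}\label{eq:lower}
q_a(z)\ge\tfrac12\,\EE_z(\varsigma_1\wedge T)\ \bar\pi(2C_0e^{ba}),\qquad a\ge0 .
\end{equation}

\subsection{A factorization and the criterion}
Set $\psi(\theta):=f_{\theta+b}(0)/f_\theta(0)$ and $\Phi(\theta):=\theta/\psi(\theta)$. Since $f_\theta'=-f_{\theta+b}$, formula \eqref{eq:LT} gives
\begin{equation}\label{eq:factor}
h_\theta(z)=\frac{k_\theta(z)}{\Phi(\theta)},\qquad\text{where } k_\theta(z):=\int_0^z\EE_y\big(e^{-(\theta+b)J}\big)\,\ddr y .
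\end{equation}
The map $\theta\mapsto k_\theta(z)$ is the Laplace transform of the measure $\nu_z(\ddr s):=e^{-bs}\int_0^z\PP_y(J\in\ddr s)\,\ddr y$. By Lemma \ref{lem:basic}-ii), $\lambda<\infty$ and $k_\theta(z)$ is finite for $\theta>-\lambda-b$. Note that $k_{-\lambda}=h_*$.

The definition of $h_\theta$ and the identity \eqref{eq:mh} remain valid for $\theta>-\lambda$. By analytic continuation so does \eqref{eq:factor}, with $\Phi(\theta):=k_\theta(1)/h_\theta(1)$. Multiplying \eqref{eq:mh} by $\Phi(\theta)$ gives
\begin{equation}\label{eq:mk}
k_\theta(z)=\Phi(\theta)\,\EE_z\Big(\int_0^{\tau\wedge T}e^{-\theta s}\ddr s\Big)+\EE_z\big(e^{-\theta\tau}k_\theta(R_\tau);\,\tau<T\big).
\end{equation}
Dropping the first term and letting $\theta\downarrow-\lambda$, we see that $e^{\lambda J_t}h_*(Z_t)$ is a supermartingale.

\begin{lemma}\label{lem:suff}
If \eqref{eq:L} holds, then $\PP_z(\,\cdot\mid J>a)$ converges locally to $\PP_z^*$ for every $z>0$.
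\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $h_\theta(z)k_\theta(1)=h_\theta(1)k_\theta(z)$. Inverting the Laplace transforms, and using right-continuity in $a$,
\[
\int_{[0,a]}q_{a-s}(z)\,\nu_1(\ddr s)=\int_{[0,a]}q_{a-s}(1)\,\nu_z(\ddr s),\qquad a\ge0 .
\]
By \eqref{eq:L}, $q_{u-1}(z)\le e^{\lambda+b/2}q_u(z)$ for large $u$. Hence $q_{a-s}(z)/q_a(z)\le C_ze^{(\lambda+b/2)s}$ for $0\le s\le a$, and likewise for $z=1$. This bound is integrable for $\nu_1$ and $\nu_z$. By dominated convergence, $q_a(z)h_*(1)\sim q_a(1)h_*(z)$.

The density \eqref{eq:density} therefore converges to $e^{\lambda J_S}h_*(Z_S)/h_*(z)$. If $S\le t$, then on $\{S<\zeta_n^+\}$ it is at most $q_{a-nt}(n)/q_a(z)$, which is bounded in $a$. The lemma follows by bounded convergence.
\end{proof}

\begin{lemma}\label{lem:nec}
If $\PP_z(\,\cdot\mid J>a)$ converges locally for a given $z>0$, then \eqref{eq:L} holds for this $z$.
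\end{lemma}

\begin{proof}
For $s\in\mathbb R$, let $U(s)$ and $L(s)$ be the upper and lower limits of $\log(q_{a-s}(z)/q_a(z))$ as $a\to\infty$. They are finite and nondecreasing, $U$ is subadditive, and $L(s)=-U(-s)$. Consequently
\[
\Sigma:=\{s\in\mathbb R:\ U(s-\varepsilon)\le L(s+\varepsilon)\text{ for all }\varepsilon>0\}
\]
is a closed subgroup of $\mathbb R$.

Let $\rho:=\inf\{u\ge1:R_u=z\}$, which is finite with positive probability. Let $S$ be the corresponding stopping time of $Z$, so that $J_S=\rho$ on $\{\rho<\infty\}$. Take $s$ in the support of $\PP_z(\rho\in\cdot\,,\rho<\infty)$, and $\varepsilon>0$. For large $t$ and $n$, the event $\Lambda:=\{S<t\wedge\zeta_n^+,\ |\rho-s|<\varepsilon\}\in\mathcal F_{S\wedge t}$ has positive probability. By \eqref{eq:density},
\[
\frac{q_{a-(s-\varepsilon)}(z)}{q_a(z)}\le\frac{\PP_z(\Lambda\mid J>a)}{\PP_z(\Lambda)}\le\frac{q_{a-(s+\varepsilon)}(z)}{q_a(z)} .
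\]
The middle term converges by assumption. Hence $s\in\Sigma$.

Next, $\PP_z(R_u=z)=0$ for each $u>0$. If $\sigma>0$, this follows from the Gaussian component of $\int_0^ue^{bs}\ddr Y_s$. Let $\sigma=0$ and $\eta>0$. Given that $Y$ has $N\ge1$ jumps larger than $\eta$ in $[0,u]$, their times are independent and uniform, so the integral has no atom. As $\eta$ is arbitrary, this leaves only the event that $Y$ does not jump in $[0,u]$. It is null unless $\pi$ is finite. In that case $\Psi(\infty)=\infty$ forces $Y$ to have a negative drift, and $R_u<z$ on this event.

So the law of $\rho$ has no finite atom, $\Sigma$ is uncountable, and $\Sigma=\mathbb R$. Then $U=L$ at all common points of continuity. The set $\{U=L\}$ is a group with countable complement, hence it is $\mathbb R$. Thus $U$ is additive and monotone, that is, $U(s)=\lambda's$. This implies $-a^{-1}\log q_a(z)\to\lambda'$, and so $\lambda'=\lambda$.
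\end{proof}

\subsection{Jumps with a power moment}

\begin{lemma}\label{lem:pole}
One always has $\lambda/b\in I$. If $I$ contains some $p>\lambda/b$, then $\lambda>0$, there is $C\in(0,\infty)$ such that $q_a(z)\sim Ch_*(z)e^{-\lambda a}$ for all $z>0$, and $\PP_z^*(\zeta=\infty)=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\lambda/b\in I$.} We may assume $\lambda>0$. For $0<\theta<\lambda$, \eqref{eq:jump} and the Markov property give
\[
\EE_1(e^{\theta J})\ge\EE_1(\varsigma_1\wedge T)\int_{(1,\infty)}\EE_y(e^{\theta J})\,\pi(\ddr y)=\EE_1(\varsigma_1\wedge T)\,\EE_1(e^{\theta J})\int_{(1,\infty)}\EE_y(e^{\theta\tau_1^-})\,\pi(\ddr y).
\]
Divide by $\EE_1(e^{\theta J})$ and let $\theta\uparrow\lambda$. We get $\int_{(1,\infty)}\EE_y(e^{\lambda\tau_1^-})\,\pi(\ddr y)<\infty$. By \eqref{eq:descent}, $\EE_y(e^{\lambda\tau_1^-})\ge\frac12\big(\frac{y}{2C_0}\big)^{\lambda/b}$ for $y\ge2C_0$. The claim follows.

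\smallskip
\emph{Step 2: $\Phi$ is a Bernstein function.} First, $\psi(\theta)=\lim_{z\to0}\EE_z(1-e^{-\theta J})/z$ is a pointwise limit of Bernstein functions, hence is one. An integration by parts gives $\theta f_\theta(0)=\int_0^\infty x^{\theta/b-1}\Psi(x)w(x)\,\ddr x$. So $\Phi(\theta)$ is the mean of
\[
\frac{\Psi(x)}x=-\gamma-\bar\pi(1)+\frac{\sigma^2}2x+\int_0^\infty\big(\one_{\{y\le1\}}-e^{-xy}\big)\bar\pi(y)\,\ddr y
\]
under the probability measure $x^{\theta/b}w(x)\,\ddr x/f_{\theta+b}(0)$. By \eqref{eq:LT}, this reads
\[
\Phi(\theta)=-\gamma-\bar\pi(1)+\frac{\sigma^2}2\psi(\theta+b)+\int_0^\infty\Big(\one_{\{y\le1\}}-\EE_y\big(e^{-(\theta+b)J}\big)\Big)\bar\pi(y)\,\ddr y .
\]
Thus $\Phi'$ is completely monotone on $(0,\infty)$, and $\Phi$ is positive by definition.

\smallskip
\emph{Step 3: the pole.} Let $p\in I$ with $p>\lambda/b$. As $x\to0$, $\Psi(x)$ is a polynomial without constant term plus $O(x^p)$. Therefore $e^{-xz}w(x)$ is a polynomial plus $O(x^p)$. Integrating this polynomial term by term on $(0,1)$ extends $\theta\mapsto f_\theta(z)$ meromorphically to $\{\operatorname{Re}\theta>-bp\}$. By \eqref{eq:LT}, the same holds for $\theta\mapsto h_\theta(z)$.

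Landau's theorem \cite[Chapter II, Theorem 5b]{Widder} states that the Laplace transform of a positive measure is singular at its abscissa of convergence. So $h_\theta(z)$ has a pole at $-\lambda$. Since $p>0$, the logarithmic moment is finite and $\EE_z(J)<\infty$. Hence $\lambda>0$.

By \eqref{eq:factor}, $\Phi$ is analytic in a neighbourhood of $[-\lambda,\infty)$, and $\Phi(-\lambda)=0$. Landau's theorem, applied now to $\Phi'$, shows that $\Phi'$ is completely monotone on an open half-line containing $-\lambda$. So $\Phi(\cdot-\lambda)$ is the Laplace exponent of an unkilled subordinator with mean $\mu:=\Phi'(-\lambda)\in(0,\infty)$.

\smallskip
\emph{Step 4: the tail.} Let $W$ be the potential measure of this subordinator. Its Laplace transform is $1/\Phi(\cdot-\lambda)$. Since $1/\Phi(\theta)=\psi(\theta)/\theta$ with $\psi$ a Bernstein function, $W$ is absolutely continuous on $(0,\infty)$, and the subordinator is nonlattice. The renewal theorem \cite[Theorem I.21]{Bertoin} gives $W((a,a+\delta])\to\delta/\mu$ for each $\delta>0$, and these masses are bounded in $a$. By \eqref{eq:factor}, the measure $e^{\lambda u}q_u(z)\,\ddr u$ is the convolution of $W$ with $e^{\lambda s}\nu_z(\ddr s)$, whose mass is $h_*(z)$. Hence
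\[
\int_a^{a+\delta}e^{\lambda u}q_u(z)\,\ddr u\ \longrightarrow\ \delta\, h_*(z)/\mu .
\]
As $q_u(z)$ is monotone in $u$ and $\delta$ is arbitrary, $e^{\lambda a}q_a(z)\to h_*(z)/\mu$.

\smallskip
\emph{Step 5: the lifetime.} Let $\theta\downarrow-\lambda$ in \eqref{eq:mk}, with $\tau=s$ deterministic. Since $\Phi(-\lambda)=0$, we get $\EE_z(e^{\lambda s}h_*(R_s))=h_*(z)$. By \eqref{eq:doob}, $\int_0^\zeta Z_u\,\ddr u=\infty$ almost surely under $\PP_z^*$. Moreover, for $0<x<y$,
\[
\EE_y(e^{\lambda\tau_x^-})=\lim_{\theta\downarrow-\lambda}\frac{1-\theta h_\theta(y)}{1-\theta h_\theta(x)}=\frac{h_*(y)}{h_*(x)},
\]
so that $\PP_y^*(\zeta_x^-<\zeta)=1$. If $Z$ is bounded on $[0,\zeta)$, the infinite progeny forces $\zeta=\infty$. Otherwise $Z$ makes infinitely many descents from $2$ to $1$. Their durations are independent, identically distributed and positive, so again $\zeta=\infty$.
\end{proof}

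\subsection{Slowly varying tails}

\begin{lemma}\label{lem:slow}
If $\bar\pi$ is positive and slowly varying at $\infty$, then $q_{a+s}(z)/q_a(z)\to1$ for all $z,s>0$.
\end{lemma}

\begin{proof}
The idea is that multiplying one large jump by a constant costs little and adds $s$ to the progeny. Fix $\varepsilon\in(0,1)$ and put $M:=4e^{bs}$. By \eqref{eq:descent} and slow variation, there is $K\ge1$ such that, for $y\ge K$,
\[
\PP_{My}(R_s\ge2y)\ge1-\varepsilon\qquad\text{and}\qquad\bar\pi(My)\ge(1-\varepsilon)\bar\pi(y).
\]
The first bound gives $q_{u+s}(x+My)\ge(1-\varepsilon)q_u(x+y)$ for all $u\in\mathbb R$, $x\ge0$ and $y\ge K\vee x$. The second compares the integrals of nondecreasing functions. Together they yield
\begin{equation}\label{eq:scale}
\begin{split}
\int_{y>K\vee x}q_{u+s}(x+y)\,\pi(\ddr y)&\ge(1-\varepsilon)\int_{y>M(K\vee x)}q_u(x+y/M)\,\pi(\ddr y)\\
&\ge(1-\varepsilon)^2\int_{y>K\vee x}q_u(x+y)\,\pi(\ddr y).
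\end{split}
\end{equation}
Let $\varsigma:=\inf\{t:\Delta Y_t>K\vee R_{t-}\}$. By the compensation formula,
\[
\PP_z(\varsigma<T,\ T>a)=\EE_z\int_0^{\varsigma\wedge T}\ddr r\int_{y>K\vee R_r}q_{a-r}(R_r+y)\,\pi(\ddr y).
\]
Applying this at $a+s$ and at $a$, and using \eqref{eq:scale}, we obtain
\begin{equation}\label{eq:long}
q_{a+s}(z)\ge(1-\varepsilon)^2\big(q_a(z)-\PP_z(\varsigma\wedge T>a)\big).
\end{equation}

It remains to bound the last probability. For $A>0$, the generator of $R$ killed at $\varsigma$ maps the function $x\mapsto x+A$ to
\[
\gamma-bx+\int_{(1,K\vee x]}y\,\pi(\ddr y)-(x+A)\,\bar\pi(K\vee x).
\]
The integral is $o(x)$. So this expression is at most $-bx/2$ for $x\ge x_1$, where $x_1$ does not depend on $A$. For $A$ large, it is at most $-1$ on $(0,x_1]$. It is then at most $-\delta(x+A)$ everywhere, for some $\delta>0$. By It\^o's formula, $e^{\delta t}(R_t+A)\one_{\{t<\varsigma\wedge T\}}$ is a supermartingale, and so $\PP_z(\varsigma\wedge T>a)=O(e^{-\delta a})$.

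By \eqref{eq:lower} and slow variation, $q_a(z)\ge e^{-o(a)}$. Thus \eqref{eq:long} gives $\liminf_a q_{a+s}(z)/q_a(z)\ge(1-\varepsilon)^2$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{A mechanism without local limit}

\begin{lemma}\label{lem:example}
Let $\sigma=1$, $\gamma=0$ and $\pi=\sum_{n\ge1}a_n^{-3}\delta_{y_n}$ with $y_n=e^{ba_n}$. If $(a_n)$ increases fast enough, then $\HH$ holds, $\int^\infty\log y\,\pi(\ddr y)<\infty$, and \eqref{eq:L} fails for every $z>0$.
\end{lemma}

\begin{proof}
Let $q^{(n)}$ be the tail of the progeny when only the atoms $y_1,\dots,y_{n-1}$ are kept. By Lemma \ref{lem:pole}, it decays exponentially. We can thus choose $a_1=2$ and, inductively, $a_n\ge a_{n-1}^2$ such that $q^{(n)}_{a_n}(1)\le a_n^{-4}$. Then $\int\log y\,\pi(\ddr y)=b\sum a_n^{-2}<\infty$. With $\sigma>0$, this implies $\HH$, $\EE_1(J)<\infty$ and $w(0+)\in(0,\infty)$, see \cite{FRW}. There is no positive power moment, so $\lambda=0$ by Lemma \ref{lem:pole}.

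Fix $s_0$ with $e^{bs_0}>2C_0$. By \eqref{eq:lower},
\begin{equation}\label{eq:exlow}
\liminf_{n\to\infty}a_n^3\,q_{a_n-s_0}(1)>0 .
\end{equation}

For an upper bound, \eqref{eq:LT} gives, for $\theta>0$,
\[
\EE_y\big(e^{-\theta(J-b^{-1}\log y)}\big)=\frac{y^{\theta/b}f_\theta(y)}{f_\theta(0)}\ \underset{y\to\infty}{\longrightarrow}\ \frac{w(0+)}{f_\theta(0)}\int_0^\infty u^{\theta/b-1}e^{-u}\,\ddr u .
\]
The right-hand side tends to $1$ as $\theta\to0$, because $\theta f_\theta(0)\to b\,w(0+)$. By the continuity theorem, $J-b^{-1}\log y$ under $\PP_y$ converges in law to a real random variable $\xi$.

Let $s>0$. On $\{T>a_n+s\}$, either $Y$ has no jump of size at least $y_n$ in $[0,a_n]$, or it has a jump larger than $y_n$ in $[0,a_n]$, or it has a jump of size $y_n$ before $T$. Hence
\[
q_{a_n+s}(1)\le a_n^{-4}+a_n\sum_{k>n}a_k^{-3}+a_n^{-3}\,\EE_1\int_0^Tq_{a_n+s-r}(R_r+y_n)\,\ddr r .
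\]
The first two terms are $o(a_n^{-3})$. Since $\EE_1(T)<\infty$, the reverse Fatou lemma gives
\[
\limsup_{n\to\infty}a_n^3\,q_{a_n+s}(1)\le\EE_1\int_0^T\PP(\xi\ge s-r)\,\ddr r\ \underset{s\to\infty}{\longrightarrow}\ 0 .
\]
By \eqref{eq:exlow} and Lemma \ref{lem:basic}-ii), for each $z>0$ there is $s$ with $\limsup_nq_{a_n+s}(z)/q_{a_n-s_0}(z)<1$. As $\lambda=0$, this contradicts \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Statement i) is given by Lemmas \ref{lem:suff} and \ref{lem:nec}.

For ii), if $\lambda=0$ then \eqref{eq:factor} gives $h=h_*/h_*(1)$, so that $\PP_z^*=\PP_z^\uparrow$. If $\lambda>0$, take the return time $S$ from the proof of Lemma \ref{lem:nec}. On $\{S<\infty\}$, the densities in \eqref{eq:doob} are $e^{\lambda J_S}>1$ for $\PP_z^*$ and $1$ for $\PP_z^\uparrow$, so the laws differ. By Lemma \ref{lem:pole}, if $\lambda>0$ then $I$ contains the positive number $\lambda/b$. By the same lemma, $\lambda=0$ is impossible when $I$ contains some $p>0$.

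In cases (a) and (b) of iii) there is no positive power moment, so $\lambda=0$. Condition \eqref{eq:L} then follows from Theorem \ref{thm:det} and Lemma \ref{lem:slow} respectively. In case (c), the open set $I$ contains $\lambda/b$, hence some $p>\lambda/b$, and Lemma \ref{lem:pole} applies.

Statement iv) follows from Lemmas \ref{lem:example} and \ref{lem:nec}.
\end{proof}

\end{document}
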